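# The least possible leakage and the optimal fidelity of Josephson qubit gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gate on Josephson qubits populates states outside the computational space. Pulse shaping can empty these states when the gate ends, but we show that it cannot keep them empty while the gate runs. For devices with commuting controls we prove that the smallest time-integrated leakage of a gate $G$ of duration $T$ is asymptotically $C(G)/T$, where $C(G)$ is the energy of a geodesic on the group of gates. No level is discarded, and the competing pulses need not be weak or slow. If the higher states decay or are monitored at a rate $\Gamma$, this determines the optimal fidelity. For charge qubits with $\Gamma\ll E_{\rm ch}$ the smallest worst-case loss is $\Gamma\theta^2/(64E_{\rm ch}^2T)$ for a one-bit rotation by $\theta$, and $9\Gamma\theta^2/(64E_{\rm ch}^2T)$ for the two-bit gate $\exp(i\theta\sigma_y\sigma_y)$.

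---

A superconducting qubit consists of two levels of a circuit that has infinitely many [1,2]. The controls that rotate it also couple it to the other levels. Fazio, Palma and Siewert [3] analyzed this leakage for charge qubits driven by rectangular pulses. They found that a two-bit gate loses fidelity, and that the best choice of constant device parameters leaves a loss linear in $E_J/E_{\rm ch}$, that is, of order $1/(E_{\rm ch}T)$.

Later work showed that the error left at the end of a lossless gate depends strongly on the pulse shape. It is reduced by numerical optimization [4] and by derivative, Magnus and higher-order corrections [5], and smooth switching suppresses the final leakage beyond all powers of $1/T$ [6]. The population outside the computational space *during* the gate is another matter, since any noise that acts on it produces a permanent error. This transient leakage has recently been reduced numerically for transmons [7]. Lower bounds valid for all pulses are known for the time spent in Rydberg states [8], where the interaction acts only on the excited atoms. We know of no such bound for Josephson gates.

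In this Letter we solve the optimization problem of Ref. [3] over time-dependent controls, to leading order in $1/T$. We first prove a general theorem and then apply it to one-bit and two-bit gates. The construction of good pulses is a standard adiabatic expansion. Variational descriptions of slow protocols are also familiar [9], and geodesics have been used to design pulses against leakage [10]. What is new is the proof that no other pulse does better, together with the resulting constants.

Consider $N$ islands with phases $\phi_i$ and Cooper-pair numbers $n_i$, and set $\hbar=1$. Let $H_0$ be a quadratic charging energy plus a smooth static potential, with eigenstates $|n\rangle$ and energies $\varepsilon_n$. The computational space is spanned by $d$ eigenstates, labelled $a,b$. Its projector is $\Pi$, and $Q=1-\Pi$. The evolution $U_R(t)$ is generated by

$$
H(t)=H_\Gamma+V(t),\qquad H_\Gamma=H_0-\tfrac i2\Gamma Q,\qquad V(t)=\sum_{j=1}^m u_j(t)V_j . \tag{1}
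$$

The $u_j$ are real and integrable. The $V_j$ are either all smooth real functions of the phases or all real linear combinations of the charges. In both cases they commute, and smooth wave functions stay smooth. We write $\tilde\varepsilon_n$ for the eigenvalues of $H_\Gamma$.

The lossless device has $\Gamma=0$. A positive $\Gamma$ describes population that is removed once it is outside the computational space, by decay or by a charge-window detector of the kind suggested at the end of Ref. [3].

Regard $Y(t)=U_R(t)\Pi$ as a map from the computational space to the full space, and put $A=\Pi Y$, $B=QY$. Then

$$
A^\dagger A+B^\dagger B=1-\Gamma\int_0^tB^\dagger B\,dt' . \tag{2}
$$

We measure leakage by

$$
{\cal L}(t)=\|B(t)\|^2,\qquad X=\int_0^TB^\dagger B\,dt,\qquad \bar X=\frac{\operatorname{tr}X}{d}. \tag{3}
$$

For $\Gamma=0$, ${\cal L}(t)$ is the leakage of Ref. [3]. With $A_T=e^{iH_0T}A(T)$ we define

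$$
{\cal F}=1-\tfrac12\min_\chi\|e^{i\chi}G-A_T\|,\qquad {\cal F}_e=\frac{|\operatorname{tr}G^\dagger A_T|^2}{d^2}. \tag{4}
$$

The first is the worst-case fidelity of Ref. [3] at a prescribed duration, with the global phase removed. The second is the entanglement fidelity. By Eq. (2) the smallest singular value of $A_T$ is at most $(1-\Gamma\|X\|)^{1/2}$, and ${\cal F}_e\le\operatorname{tr}A_T^\dagger A_T/d$. Hence

$$
1-{\cal F}\ge\tfrac14\Gamma\|X\|\ge\tfrac14\Gamma\bar X,\qquad 1-{\cal F}_e\ge\Gamma\bar X. \tag{5}
$$

Let $\Omega=\{\varepsilon_a-\varepsilon_b\}$ be the set of computational frequencies. We make two assumptions.

1. Every control leaks: $Q(\sum_j u_jV_j)\Pi\ne0$ for real $u\neq0$.
2. There is no resonance: $\tilde\varepsilon_n-\varepsilon_b+\omega\ne0$ for $n$ outside the computational space and $\omega\in\Omega+\Omega$. This is automatic if $\Gamma>0$.

An *envelope* $v$ is a collection of operators $v_\omega(s)=v_{-\omega}(s)^\dagger$, with $\omega\in\Omega$ and $0\le s\le1$. They lie in the complex span of the $V_j$ and have square-integrable coefficients. An envelope defines a $d\times d$ Hamiltonian $K$ and a cost $\lambda$:

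$$
K_{ab}=\langle a|v_{\varepsilon_b-\varepsilon_a}|b\rangle,\qquad
\lambda(v)=\frac1d\sum_{\omega\in\Omega}\sum_{b}\sum_{n\notin\Pi}\frac{|\langle n|v_\omega|b\rangle|^2}{|\tilde\varepsilon_n-\varepsilon_b+\omega|^2}. \tag{6}
$$

Let $W$ solve $i\,dW/ds=KW$ with $W(0)=1$, and put

$$
C(G)=\inf\Big\{\int_0^1\lambda(v)\,ds\ :\ W(1)=G\text{ up to a phase}\Big\}. \tag{7}
$$

**Theorem.** *(a) There is $\eta>0$, depending only on the device, with the following property. Take any pulses of durations $T\to\infty$ for which $A_T\to G$ up to a phase. Suppose that $\max_t{\cal L}(t)\le\eta$, or that the $u_j$ are bounded independently of $T$. Then*

$$
\liminf T\bar X\ge C(G). \tag{8}
$$

*(b) Suppose that the traceless parts of the matrices $K$ generate $su(d)$. For every $G$ and $\delta>0$ there are smooth pulses of amplitude $O(1/T)$ with $\limsup T\bar X\le C(G)+\delta$ and*

$$
A_T=e^{i\chi}G\,\big[1-\Gamma X-B(T)^\dagger B(T)\big]^{1/2},\qquad B(T)=O(T^{-2}). \tag{9}
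$$

The pulses in (b) have $1-{\cal F}=\Gamma\|X\|/4+O(T^{-2})$ and $1-{\cal F}_e=\Gamma\bar X+O(T^{-2})$. For $\Gamma=0$ they have $1-{\cal F}=O(T^{-4})$. Under the hypothesis of (b), and for any fixed amplitude bound, Eq. (5) therefore gives

$$
\lim T(1-{\cal F}_e^{\rm opt})=\Gamma C(G),\qquad \liminf T(1-{\cal F}^{\rm opt})\ge\tfrac14\Gamma C(G). \tag{10}
$$

Since $T\max_t{\cal L}\ge\bar X$, part (a) also gives $\liminf T^2\max_t{\cal L}\ge C(G)$ with no restriction on the amplitudes.

<u>Lower bound.</u> We may assume that $T\bar X$ is bounded. Put $\beta(t)=(\operatorname{tr}B^\dagger B)^{1/2}+1/T$, so that

$$
\int_0^T\beta^2dt=O(1/T),\qquad AA^\dagger=1+O(\beta).
$$

The second estimate follows from Eq. (2). All estimates below are uniform in $t$ and $T$.

If the controls are bounded, so is $\dot A=-i\Pi HY$. By Eq. (2), $\operatorname{tr}B^\dagger B$ is then uniformly Lipschitz. Its integral is $O(1/T)$, so its maximum is $O(T^{-1/2})$. It thus suffices to treat the case ${\cal L}\le\eta$.

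*Step 1: a frame in which the pulse is weak.* The controls may be large and may oscillate at any rate. We remove their large part by a change of frame, fixed by orthogonality conditions as in modulation theory [11].

For real $f_j(t)$ let $\Phi=\sum_j f_jV_j$, $\tilde Y=e^{i\Phi}Y$ and $\tilde A=\Pi\tilde Y$. Because the $V_j$ commute,

$$
i\dot{\tilde Y}=\big(e^{i\Phi}H_\Gamma e^{-i\Phi}+R\big)\tilde Y,\qquad R=\sum_jr_jV_j,\qquad r_j=u_j-\dot f_j . \tag{11}
$$

By assumption 1 there are real combinations $O_j$ of the maps $QV_k\Pi$ such that $\operatorname{Re}\operatorname{tr}(O_j^\dagger V_k\Pi)=\delta_{jk}$. We choose $f$ to solve

$$
g_j(f,Y):=\operatorname{Re}\big[i\operatorname{tr}(O_j^\dagger\tilde Y\tilde A^\dagger)\big]=0 . \tag{12}
$$

The $g_j$ involve only overlaps of $Y$ with smooth vectors. They are therefore smooth in $(f,Y)$, with bounded derivatives for $|f|\le1$. At $f=0$ we have $g_j=O(\|B\|)$ and $\partial g_j/\partial f_k=-\delta_{jk}+O(\beta)$.

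For small $\eta$ and large $T$ the implicit function theorem gives a unique small solution $f=O(\|B\|)$, absolutely continuous in $t$. It follows that $Q\tilde Y=O(\beta)$ and $\tilde A=A+O(\|B\|)$.

Now differentiate Eq. (12) using Eq. (11). There are three contributions.

- The term containing $H_\Gamma$ is $O(\beta)$, because $O_j^\dagger H_\Gamma\Pi=0$.
- The term containing $R$ equals $r_j+O(\beta|r|)$.
- The derivative of $\tilde A^\dagger$ is $O(1+|r|)$, and it multiplies $O_j^\dagger\tilde Y=O(\beta)$.

Thus $r=O(\beta(1+|r|))$. After decreasing $\eta$ we obtain $r=O(\beta)$, however large $u$ is.

*Step 2: the limiting gate.* Apply a fixed bra $\langle n|$ to Eq. (11) and expand in $f$. This gives

$$
\begin{aligned}
i\frac d{dt}\langle n|\tilde Y&=\tilde\varepsilon_n\langle n|\tilde Y+\sum_bS_{nb}\langle b|\tilde Y+O(\beta^2),\\
S_{nb}&=\langle n|R|b\rangle+i(\varepsilon_b-\tilde\varepsilon_n)\langle n|\Phi|b\rangle .
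\end{aligned} \tag{13}
$$

The remainder, whose constant may depend on $n$, has time integral $O(1/T)$.

Put $s=t/T$. The functions $Tf$ and $Tr$ are bounded in $L^2(0,1)$. Along a subsequence realizing the $\liminf$, the operators $TRe^{-i\omega t}$ and $T\Phi e^{-i\omega t}$ have weak limits $R_\omega$ and $\Phi_\omega$, coefficient by coefficient, for every $\omega\in\Omega+\Omega$. Define

$$
v_\omega=R_\omega+i\omega\Phi_\omega .
$$

Then $v_{-\omega}=v_\omega^\dagger$, so the components with $\omega\in\Omega$ form an envelope.

The computational rows of Eq. (13) show that the matrices $e^{iH_0t}\tilde A$ are equicontinuous in $s$. A further subsequence converges uniformly to some $W$. Moreover, $Te^{i(\varepsilon_a-\varepsilon_b)t}S_{ab}$ converges weakly to $K_{ab}$. Passing to the limit in the integral equation gives $i\,dW/ds=KW$ and $W(0)=1$, so $W$ is unitary. Since $A_T\to G$, Eq. (2) forces $B(T)\to0$. Hence $W(1)=G$ up to a phase.

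*Step 3: the limiting leakage.* Let $n$ lie outside the computational space, and let $\kappa$ range over the finite set $\{\varepsilon_b-\omega:\omega\in\Omega\}$. Along a diagonal subsequence, the row vectors $Te^{i\kappa t}\langle n|B$ and $Te^{i\kappa t}\langle n|\tilde Y$ have weak limits $y_{n\kappa}$ and $\tilde y_{n\kappa}$.

Expanding $\tilde Y=e^{i\Phi}Y$ gives

$$
\tilde y_{n\kappa}=y_{n\kappa}+i\sum_b\langle n|\Phi_{\varepsilon_b-\kappa}|b\rangle\langle b|W .
$$

Next multiply Eq. (13) by $e^{i\kappa t}\xi(t/T)$, with $\xi$ smooth and compactly supported in $(0,1)$, and integrate by parts. The term containing $\xi'$ is $O(T^{-1}\int\beta\,dt)=O(1/T)$. In the limit,

$$
(\kappa-\tilde\varepsilon_n)\tilde y_{n\kappa}=\sum_b\langle n|R_{\varepsilon_b-\kappa}+i(\varepsilon_b-\tilde\varepsilon_n)\Phi_{\varepsilon_b-\kappa}|b\rangle\langle b|W .
$$

Eliminating $\tilde y_{n\kappa}$, we find

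$$
(\kappa-\tilde\varepsilon_n)\,y_{n\kappa}=\sum_b\langle n|v_{\varepsilon_b-\kappa}|b\rangle\langle b|W . \tag{14}
$$

Finally, expand the nonnegative quantity $\int_0^1|T\langle n|B-\sum_\kappa y_{n\kappa}e^{-i\kappa Ts}|^2ds$. Cross terms between different $\kappa$ vanish by the Riemann–Lebesgue lemma. Summing over $n$ with Fatou's lemma, we obtain

$$
\liminf T\bar X\ge\frac1d\sum_{n,\kappa}\int_0^1|y_{n\kappa}|^2ds\ge\int_0^1\lambda(v)\,ds\ge C(G).
$$

The middle inequality uses Eq. (14) and the unitarity of $W$, and keeps only the terms with $\varepsilon_b-\kappa\in\Omega$. This proves (a).

<u>Optimal pulses.</u> Take a smooth envelope that vanishes near $s=0$ and $s=1$, and apply

$$
V(t)=\frac1T\sum_{\omega\in\Omega}v_\omega(t/T)\,e^{i\omega t}. \tag{15}
$$

Let $M=\sum_\omega M_\omega(s)e^{i\omega t}$, with $\omega\in\Omega+\Omega$, map the computational space to smooth vectors in the range of $Q$. By assumption 2 we may define

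$$
M^\sharp=-\sum_{\omega,b}e^{i\omega t}(H_\Gamma-\varepsilon_b+\omega)^{-1}M_\omega|b\rangle\langle b| .
$$

It satisfies $i\dot M^\sharp+M^\sharp H_0-H_\Gamma M^\sharp=M+(i/T)\partial_sM^\sharp$, where $\partial_s$ acts on the envelopes only. Put

$$
Z=(TQV\Pi)^\sharp,\qquad M=TQVZ-TZ\Pi V\Pi-i\partial_sZ .
$$

Substitution shows that $E=B-ZA/T-M^\sharp A/T^2$ obeys

$$
i\dot E=(H_\Gamma+QVQ)E+O(T^{-3}+T^{-2}\|E\|),\qquad E(0)=0 .
$$

The homogeneous evolution is a contraction, so $E=O(T^{-2})$ by Gronwall's inequality. Consequently $i\dot A=(H_0+\Pi V\Pi)A+O(T^{-2})$. Integrating its oscillating terms by parts in the interaction picture, we arrive at

$$
B=ZA/T+O(T^{-2}),\qquad e^{iH_0t}A=W(t/T)+O(1/T). \tag{16}
$$

Hence $B(T)=O(T^{-2})$, and the Riemann–Lebesgue lemma gives $T\bar X\to\int_0^1\lambda(v)\,ds$. So far we have not used the hypothesis of (b).

It remains to remove the $O(1/T)$ error in the gate. We use the lemma behind the Chow–Rashevskii theorem [12]. It provides admissible Hamiltonians $K_1,\dots,K_{d^2-1}$ and an arbitrarily small point $\xi^0$ at which the map $\xi\mapsto\prod_ke^{-i\xi_kK_k}$ has an invertible differential, modulo phases.

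Reserve a short final interval of $s$. In it, use smooth bumps to run this product with parameters $\xi$ and then undo the product with parameters $\xi^0$. For small $\xi^0$ the amplitude and cost are arbitrarily small. As $\xi$ ranges over a small ball around $\xi^0$, the resulting gates cover a neighborhood of the identity.

In the remaining time run a smooth approximation of a nearly optimal envelope for $G$. If the approximation is close enough, the ideal endpoint equals $G$ at an interior point of the ball.

The unitary factor in the polar decomposition of $A_T$ is continuous in $\xi$. By Eq. (16) it converges uniformly to the ideal endpoint. For large $T$, Brouwer's theorem therefore gives a $\xi$ for which this factor is exactly $e^{i\chi}G$. Equation (2) fixes the positive factor, which proves Eq. (9) and part (b).

We now turn to the charge qubits of Refs. [1,3], with computational states $n_i=0,1$ and Hamiltonian

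$$
H_R=\sum_{i=1,2}\big[E_{\rm ch}(n_i-n_{x,i})^2-E_{J,i}\cos\phi_i\big]+E_L(\sin\phi_1+\sin\phi_2)^2 . \tag{17}
$$

We allow $n_{x,i}$, $E_{J,i}$ and $E_L$ all to depend on time. Up to a scalar, the charging term is $D+\sum_ih_i(t)n_i$, where

$$
D=E_{\rm ch}\sum_in_i(n_i-1),\qquad h_i=E_{\rm ch}(1-2n_{x,i}).
$$

The transformation $\exp(i\sum_in_i\int_0^t h_i\,dt')$ removes the $h_i$ and translates the phases. It leaves $B^\dagger B$ unchanged and multiplies the gate by $z$-rotations. Such rotations can be made without leakage, by pulsing $n_{x,i}$ at $E_{J,i}=E_L=0$.

Every protocol is thus an instance of Eq. (1) with $H_0=D$, $\Omega=\{0\}$, and $V$ in the space of real trigonometric polynomials of zero mean and bounded degree. The same is true for any other coupler whose energy is a trigonometric polynomial in the phases. Both assumptions hold. Indeed, a nonconstant polynomial cannot preserve the finite set of computational charges, and $D\ge2E_{\rm ch}$ outside that set.

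The origin of the bound is simple here. The operator $e^{i\phi_i}$ commutes with every Josephson term, while $\Pi[D,e^{i\phi_i}]\Pi=0$. Its expectation value, a transverse component of the Bloch vector, can therefore change only through leaked amplitude.

Write $v=\sum_kv_ke^{ik\cdot\phi}$, and let $D_n$ be the eigenvalues of $D$. Then

$$
K=\Pi v\Pi,\qquad \lambda(v)=\frac1d\sum_k|v_k|^2\sum_{b:\ b+k\notin\Pi}\frac1{D_{b+k}^2+\Gamma^2/4}. \tag{18}
$$

Only harmonics with all $|k_i|\le1$ enter $K$, and the others merely add cost. Let $C_J(G)$ be the value of Eq. (7) for this cost, minimized over final $z$-rotations. By part (a), applied along a subsequence on which the $z$-rotations converge, $C_J$ is a lower bound for every protocol. We abbreviate

$$
\gamma_m=\big[(2mE_{\rm ch})^2+\Gamma^2/4\big]^{-1}.
$$

<u>One-bit gate ($E_L=0$).</u> Define $\theta\in[0,\pi]$ by $|\langle1|G|0\rangle|=\sin(\theta/2)$. Equation (18) gives $\lambda\ge\gamma_1|v_1|^2$, and the Bloch vector moves with angular speed at most $2|v_1|$. The Cauchy–Schwarz inequality yields $C_J\ge\gamma_1\theta^2/4$.

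To attain this, set $n_x=1/2$ and use a smooth, nearly flat pulse $E_J\simeq\theta/T$. On its plateau $Z^\dagger Z\simeq\gamma_1\theta^2/4$ is a multiple of the identity. The symmetry $n\to1-n$ makes the unitary factor of $A_T$ a rotation about $x$. By continuity, a small rescaling of the amplitude sets its angle to $\theta$ exactly. Together with $z$-rotations this gives any $G$.

By Eqs. (5) and (16), the optimal values as $T\to\infty$ are

$$
\bar X\simeq\frac{\gamma_1\theta^2}{4T},\qquad \max_t{\cal L}\simeq\frac{\gamma_1\theta^2}{4T^2},\qquad 1-{\cal F}\simeq\frac{\Gamma\gamma_1\theta^2}{16T}. \tag{19}
$$

The last formula is for $\Gamma>0$. For $\Gamma=0$ the least peak leakage is $\theta^2/(16E_{\rm ch}^2T^2)$. The rectangular pulse of Ref. [3] has four times this peak and twice the least integrated leakage.

<u>Two-bit gate ($E_L\ne0$).</u> Up to one-bit gates and a phase, every $G$ has the canonical form [13]

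$$
\exp[i(c_1\sigma_x\sigma_x+c_2\sigma_y\sigma_y+c_3\sigma_z\sigma_z)],\qquad \pi/4\ge c_1\ge c_2\ge|c_3| .
$$

We claim that

$$
C_J(G)\ge(2\gamma_1+\gamma_2)(c_1^2+c_2^2+c_3^2), \tag{20}
$$

with equality for all gates $\exp[i(c_1\sigma_x\sigma_x+c_2\sigma_y\sigma_y)]$ in this range.

The interacting part $K_{\rm int}$ of $K$ comes from the four harmonics $k=(\pm1,\pm1)$. Each sends two computational states to the energy $2E_{\rm ch}$ and one to $4E_{\rm ch}$. With $|K_{\rm int}|^2=\operatorname{tr}K_{\rm int}^2/4$, Eq. (18) gives

$$
\lambda\ge(2\gamma_1+\gamma_2)|K_{\rm int}|^2 .
$$

We bound the length of the path by the usual Cartan argument [13]. In the magic Bell basis, one-bit Hamiltonians are antisymmetric and $K_{\rm int}$ is symmetric. Hence the unitary matrix $m=W^{\mathsf T}W$ satisfies $dm/ds=-2iW^{\mathsf T}K_{\rm int}W$.

Follow its eigenvalues $e^{2i\mu_j(s)}$ continuously from $\mu_j=0$. They obey $\sum_j\mu_j=0$, and the Hoffman–Wielandt inequality gives

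$$
\Big(\tfrac14\sum_j\mu_j(1)^2\Big)^{1/2}\le\int_0^1|K_{\rm int}|\,ds .
$$

The $\mu_j(1)$ are the eigenvalues of $\sum_\alpha c'_\alpha\sigma_\alpha\sigma_\alpha$ for some vector $c'$, and the left side equals $|c'|$. The spectrum of $m$ determines a gate up to one-bit gates [13]. So $c$ is obtained from $c'$ by permutations, sign changes, and shifts by multiples of $\pi/2$ into $[-\pi/4,\pi/4]$. None of these increases the length. Cauchy–Schwarz now proves Eq. (20). Equality is reached by the constant envelope

$$
v=-4(c_1\cos\phi_1\cos\phi_2+c_2\sin\phi_1\sin\phi_2).
$$

The inductive coupler of Eq. (17) approaches $C_J(G)$ for every $G$, although it also contains the unwanted harmonics $\cos2\phi_i$. Choose constant offsets $h_1=5h$ and $h_2=h$, with $h/E_{\rm ch}$ large and irrational. Assumption 2 then holds.

For each desired harmonic $k$, modulate the control that contains it at the frequency $\omega=-(5k_1+k_2)h$, with the required coefficient. The numbers $5k_1+k_2$ are distinct for $|k_i|\le2$. Thus $K$ is reproduced exactly, and the desired harmonics keep the denominators of Eq. (18). All other denominators are of order $h$, so the extra cost is $O(h^{-2})$.

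The controls can be kept nonnegative by adding components with $\omega=0$. These leave $K$ unchanged and also cost $O(h^{-2})$. Part (b), followed by $h\to\infty$, shows that for $H_R$ and every two-bit gate

$$
\lim T\bar X^{\rm opt}=C_J(G),\qquad \lim T(1-{\cal F}_e^{\rm opt})=\Gamma C_J(G). \tag{21}
$$

For $G=\exp(i\theta\sigma_y\sigma_y)$ with $0<\theta\le\pi/4$ we also obtain the worst-case optimum. At $\theta=\pi/4$ this gate is equivalent to a controlled-NOT.

Both $\Pi\sin\phi\,\Pi$ and $Q\sin\phi\,\Pi$ are one half of an isometry. For $v=-4\theta\sin\phi_1\sin\phi_2$ it follows that $Z^\dagger Z=(2\gamma_1+\gamma_2)\theta^2$ times the identity. In the device, $\|Z\|$ changes only by $O(1/h)$. With a nearly flat envelope, Eqs. (9) and (16) then match the lower bounds, and the optimal values are

$$
\max_t{\cal L}\simeq\frac{(2\gamma_1+\gamma_2)\theta^2}{T^2},\qquad
1-{\cal F}\simeq\frac{\Gamma(2\gamma_1+\gamma_2)\theta^2}{4T}. \tag{22}
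$$

Again the fidelity formula is for $\Gamma>0$. For $\Gamma\ll E_{\rm ch}$ these values are $9\theta^2/(16E_{\rm ch}^2T^2)$ and $9\Gamma\theta^2/(64E_{\rm ch}^2T)$. The loss is smaller than that of Ref. [3] by a factor of order $\Gamma/E_{\rm ch}$, and no pulse or Josephson coupler can lower its coefficient.

Little is lost by avoiding large offsets. At fixed $n_{x,1}=n_{x,2}=1/2$ we have $|K_{\rm int}|=T|E_L|/2$ for the pulses of Eq. (15). The terms $\cos2\phi_i$ add $\tfrac12(\gamma_1+\gamma_3)|K_{\rm int}|^2$ to the cost. The same argument then gives, at this operating point,

$$
\bar X^{\rm opt}\simeq\Big(2\gamma_1+\gamma_2+\frac{\gamma_1+\gamma_3}2\Big)\frac{\theta^2}{T}. \tag{23}
$$

A nearly flat pulse of $E_L$ attains this value; the sign of $\theta$ can be reversed by $z$-rotations. For $\Gamma\ll E_{\rm ch}$ it exceeds the absolute limit by the factor $101/81$.

In conclusion, we have determined the least leakage of Josephson gates over all pulse shapes and, when the higher states are lossy, their optimal entanglement fidelity. The worst-case fidelity is determined for all one-bit gates and for the family in Eq. (22). For other gates it is bounded by Eq. (10).

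The results are asymptotic in $T$, and we have not estimated the rate of convergence. The floor on the fidelity requires $\Gamma>0$, whereas the floor on the leakage holds in the lossless device too. Commutativity is used in Eq. (11), and we make no claim for controls that cannot be brought to commuting form.

Finally, the theorem also covers a transmon [2] driven through its charge $n$. Suppose that assumptions 1 and 2 hold and that $n_{01}\neq0$, and let $\omega_{01}=\varepsilon_1-\varepsilon_0$. Only the resonant envelope changes the polar angle of the Bloch vector. The one-bit argument gives, for a rotation by $\theta\le\pi$ about an equatorial axis,

$$
C=\frac{\theta^2}{8|n_{01}|^2}\sum_{m\ge2}\sum_{b=0,1}\sum_\pm\frac{|n_{mb}|^2}{(\varepsilon_m-\varepsilon_b\pm\omega_{01})^2+\Gamma^2/4}. \tag{24}
$$

For small anharmonicity $\alpha$ and $\Gamma\ll|\alpha|$ the dominant term is $\theta^2/(4\alpha^2)$. A raised-cosine envelope costs $3C/2$. For long gates, pulse shaping can therefore lower its transient leakage by one third and no more. For comparison, Ref. [7] reports a numerical reduction of 21% for a 10 ns gate in a truncated model.
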